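\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ncrank}{\mathop{\rm nc\mbox{-}rank}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\title{A short proof of duality and strong polynomiality\\
for the degrees of noncommutative minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirai, Iwamasa, Oki, and Soma proved min-max formulas for the maximum degrees of
the Dieudonn\'e minors of an $n\times n$ noncommutative symbolic matrix. For
matrices $\sum_k A_kt^{c_k}x_k$, they also showed that an algebraic Hungarian
method finds these degrees in $O(r^*n^2)$ iterations, where $r^*$ is the
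noncommutative rank. We give a short proof of these results over an arbitrary
field. The earlier proof carries a nonsingular submatrix through every change of
basis. Ours carries only the equality between the dual objective value and the
maximum degree, and recovers a submatrix from it by complementary slackness. The
iteration bound follows by counting pairs of indices, and improves to
$(r^*+1)^3$.
\end{abstract}

Keywords: Noncommutative rank, Dieudonn\'e determinant, min-max theorem,
Hungarian method.\\

MSC classifications: 90C27, 68Q25

\section{Introduction}
Edmonds~\cite{Edmonds} observed that bipartite matching is a special case of
computing the rank of a symbolic matrix
\begin{equation}\label{eqn:A}
A=\sum_{k=1}^m A_kx_k \qquad (A_k\in\KK^{n\times n})
\end{equation}
over a field $\KK$. When the variables $x_k$ do not commute, this rank satisfies
an analogue of K\H{o}nig's theorem, due to Fortin and Reutenauer~\cite{FR}, and
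can be computed in polynomial time~\cite{IQS}. Weights are introduced through a
central variable $t$, by passing to
\begin{equation}\label{eqn:B}
A[c]:=\sum_{k=1}^m A_kt^{c_k}x_k \quad (c\in\ZZ^m)
\qquad\mbox{or}\qquad
B=\sum_{k=1}^m B_kx_k \quad (B_k\in\KK(t)^{n\times n}).
\end{equation}
The maximum weight of a matching with $\ell$ edges then corresponds to
$\varDelta_\ell(B)$, the maximum degree in $t$ of an $\ell\times\ell$
Dieudonn\'e minor.

Hirai, Iwamasa, Oki, and Soma~\cite{HIOS} developed the theory of these
quantities. Their central results\footnote{Statement numbers and comparisons
refer to the arXiv version of \cite{HIOS} of October 2023.} are a duality theorem
for $B$ (Theorem~3.1 there), a sharper one for $A[c]$ (Theorem~3.8), and a
strongly polynomial algorithm for $A[c]$ (Theorem~3.15). Their proof repeatedly
improves a dual solution. It maintains a certificate of optimality, namely a
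nonsingular corner submatrix of the leading coefficient matrix. Most of the work
goes into showing that this certificate survives the changes of basis. This takes
the Bruhat decomposition, a commutation lemma, and a rank analysis of the
transforming matrices. A saddle-point argument then gives the formula for
$\max_\ell\varDelta_\ell$.

The point of this paper is that the certificate need not survive. We keep only
the statement that the dual objective value equals $\varDelta_\ell(B)$. It is an
equality of two numbers, so a change of basis cannot harm it. By complementary
slackness it supplies a new certificate in whatever basis we have reached. With
this invariant, none of the four tools just listed is needed.

The paper is organized as follows. Section~\ref{sec:pre} states what we use: the
Fortin--Reutenauer formula and elementary linear algebra over valued skew fields.
No weighted duality theorem and no lemma of~\cite{HIOS} is assumed.
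Section~\ref{subsec:rational} derives the duality theorem for $B$ from two short
lemmas. Section~\ref{subsec:monomial} treats $A[c]$ and the algorithm. Our count
of iterations applies to the algorithm of~\cite{HIOS} itself, and removes the
dependence on $n$ from its bound. We do not revisit the polyhedral results and
applications in~\cite{HIOS}.

\paragraph{Related work and literature.}
The dual update used here is not new. It descends from Egerv\'ary~\cite{Egervary}
and Kuhn~\cite{Kuhn}, through combinatorial relaxation~\cite{IMS,Murota} and
Hirai's Deg-Det algorithm~\cite{Hirai19}, to~\cite{HIOS}. From~\cite{HIOS} we
also take the weak duality estimate, the use of dominant block-diagonal
solutions, and the idea of uncrossing the solutions of consecutive iterations.
Gijswijt and Pap~\cite{GP} had used dominant covers for fractional matroid
matching. Lowering a weight threshold one unit at a time appears in the
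decomposition theorem of Kao et al.~\cite{KLST}, and the conjugacy between the
threshold and the size of a minor appears in Oki~\cite{Oki}. The sufficiency of
the condition in Lemma~\ref{lem:slack}~(1) is the optimality criterion
of~\cite{HIOS}. Hirai~\cite{Hirai26} uses a case of its necessity when applying
the duality theorem to skew-symmetric matrices. Our contribution is to use
necessity as the induction step that proves the duality theorem, together with
the count in Section~\ref{subsub:count}.

\paragraph{Notation.}
Let $[n]:=\{1,\ldots,n\}$. For $X\subseteq[n]$, we write $\bar X$ for its
complement, $\one_X$ for its characteristic vector, and $\KK^X$ for the
corresponding coordinate subspace of $\KK^n$. Put $\one:=\one_{[n]}$. For
$\xi\in\ZZ^n$, let $\xi(X):=\sum_{i\in X}\xi_i$, let $|\xi|:=\xi([n])$, and let
$(t^\xi)$ be the diagonal matrix with entries $t^{\xi_i}$. The subscripts $+$,
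$\downarrow$, and $\uparrow$ on $\ZZ^n$ mean nonnegative, nonincreasing, and
nondecreasing. The submatrix of $C$ with rows $I$ and columns $J$ is $C[I,J]$.
A matrix $C$ is {\em proper} if its entries have degree at most $0$ in $t$, and
then $C^{(0)}$ is the constant term of its expansion in $t^{-1}$. Let $\KK(t)^-$
be the ring of proper elements of $\KK(t)$. Matrices in $GL_n(\KK(t)^-)$ are
called {\em biproper}. An unbounded minimization problem has optimal value
$-\infty$.

\section{Noncommutative rank and determinant}\label{sec:pre}

\subsection{Noncommutative rank}
Let $\FF$ be the free skew field over $\KK$ on $x_1,\ldots,x_m$. The rank of a
matrix~\eqref{eqn:A} over $\FF$ is denoted by $\ncrank A$. Write
$A_k(u,v):=u^\top A_kv$. A pair $(U,V)$ of subspaces of $\KK^n$ is
{\em vanishing} for $A$ if $A_k(U,V)=\{0\}$ for all $k$. It is {\em maximum} if
it maximizes $\dim U+\dim V$ among vanishing pairs.

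\begin{Thm}[\cite{FR}]\label{thm:FR}
A maximum vanishing pair $(U,V)$ for $A$ satisfies
$\ncrank A=2n-\dim U-\dim V$. Thus there are $S,R\in GL_n(\KK)$ and
$X,Y\subseteq[n]$ with $(SAR)[X,Y]=O$ and $|\bar X|+|\bar Y|=\ncrank A$.
\end{Thm}

If $(U,V)$ and $(U',V')$ are maximum, then $(U+U',V\cap V')$ and
$(U\cap U',V+V')$ are vanishing. Their dimensions have the same total as before,
so both are maximum. Hence the maximum pair $(U,V)$ with the largest $\dim U$
satisfies
\begin{equation}\label{eqn:dominant}
U'\subseteq U,\quad V\subseteq V' \qquad\mbox{for every maximum pair $(U',V')$.}
\end{equation}
This unique pair is called {\em dominant}. As in~\cite{HIOS}, the algorithm below
takes the computation of the dominant pair as its subroutine. The algorithm
of~\cite{IQS} does this in polynomial time; see also~\cite{FSG}.

\subsection{Degree of the Dieudonn\'e determinant}
The matrix $B$ in~\eqref{eqn:B} is a matrix over the skew field $\FF(t)$. A
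square matrix $C$ over $\FF(t)$ has a Dieudonn\'e determinant whose degree
$\deg\Det C$ is well defined. It is $-\infty$ exactly when $C$ is singular. Define
\[
\varDelta_\ell(B):=\max_{|I|=|J|=\ell}\deg\Det B[I,J],\qquad
\varDelta_{\max}(B):=\max_{0\le\ell\le n}\varDelta_\ell(B).
\]
The empty matrix counts as nonsingular, with $\deg\Det=0$. We use three standard
properties \cite[Lemmas 2.8, 2.10 and Proposition 2.9]{Hirai19}, which are the
same as for ordinary determinants.
\begin{itemize}
\item[(D1)] $\deg\Det CC'=\deg\Det C+\deg\Det C'$, and $\deg\Det(t^\xi)=|\xi|$.
\item[(D2)] If $C$ is proper, then $\deg\Det C\le0$, with equality if and only if
$C^{(0)}$ is nonsingular over $\FF$.
\item[(D3)] $\varDelta_\ell(PBQ)=\varDelta_\ell(B)$ for biproper
$P,Q$.\footnote{Here is a proof that allows $B$ to be singular. Fix all but one
row of a square matrix, and let $f(a)$ be its $\deg\Det$ as a function of the
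remaining row $a$. If the fixed rows are dependent, then $f=-\infty$. Otherwise a
nonsingular right factor turns them into unit vectors, so
$f(a)=\deg(aw)+\mbox{const}$ for a fixed column $w$. In both cases
$f(\sum_ip_ia_i)\le\max_if(a_i)$ for proper $p_i$. Applying this to each row of a
minor gives $\varDelta_\ell(PB)\le\varDelta_\ell(B)$. Columns are treated alike,
and $P^{-1},Q^{-1}$ give the reverse inequality.}
\end{itemize}
We also use the Smith normal form over the discrete valuation ring $\KK(t)^-$.
Every nonsingular proper matrix $M$ over $\KK(t)$ can be written as
$G(t^{-\xi})G'$, where $G,G'$ are biproper, $\xi\in\ZZ^n_+$, and
$|\xi|=-\deg\det M$.

\section{Maximum degrees of subdeterminants}

\subsection{Linear symbolic rational matrices}\label{subsec:rational}

\subsubsection{Duality theorem}
\begin{Thm}[{\cite[Theorem 3.1]{HIOS}}]\label{thm:rational}
Let $B$ be as in~\eqref{eqn:B} and let $\ell\in[n]$. Then $\varDelta_\ell(B)$ and
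$\varDelta_{\max}(B)$ are the respective optimal values of
\begin{eqnarray*}
\mbox{\rm(MVMP$_\ell$)}\quad {\rm Min.} && -\sum_{i=n-\ell+1}^n(\alpha_i+\beta_i)\\
{\rm s.t.} && (t^\alpha)PB_kQ(t^\beta)\mbox{ is proper}\quad(k\in[m]),\\
&& \alpha,\beta\in\ZZ^n_\downarrow,\ P,Q\in GL_n(\KK(t)^-),\\[1ex]
\mbox{\rm(MVMP$_{\max}$)}\quad {\rm Min.} && |\xi|+|\eta|\\
{\rm s.t.} && (t^{-\xi})PB_kQ(t^{-\eta})\mbox{ is proper}\quad(k\in[m]),\\
&& \xi,\eta\in\ZZ^n_+,\ P,Q\in GL_n(\KK(t)^-).
\end{eqnarray*}
\end{Thm}

\subsubsection{Covers}
We treat all these problems at once. A {\em cover} of $B$ is a tuple
$z=(P,Q,\xi,\eta,\gamma)$, with $P,Q$ biproper, $\xi,\eta\in\ZZ^n_+$, and
$\gamma\in\ZZ$, such that
\[
C_k:=t^{-\gamma}(t^{-\xi})PB_kQ(t^{-\eta})
\]
is proper for every $k$. Put $C:=\sum_kC_kx_k$. The {\em leading matrix} of $z$
is $T:=C^{(0)}$, a matrix of the form~\eqref{eqn:A} with coefficients
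$T_k:=C_k^{(0)}$. Define
\[
\rho(z):=\ncrank T,\qquad w_\ell(z):=|\xi|+|\eta|+\ell\gamma\quad(0\le\ell\le n).
\]
We say that $z$ is {\em exact at $\ell$} if $w_\ell(z)=\varDelta_\ell(B)$.

\begin{Lem}\label{lem:slack}
Let $z$ be a cover.
\begin{itemize}
\item[{\rm(1)}] $\varDelta_\ell(B)\le w_\ell(z)$. Equality holds if and only if
$T[I,J]$ is nonsingular over $\FF$ for some $I\supseteq\supp\xi$ and
$J\supseteq\supp\eta$ with $|I|=|J|=\ell$.
\item[{\rm(2)}] If $z$ is exact at $\ell$, then $\ell\le\rho(z)$, and $z$ is
exact at every $h$ with $\ell\le h\le\rho(z)$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). By (D1), we have
$\deg\Det(PBQ)[I,J]=\deg\Det C[I,J]+\xi(I)+\eta(J)+\ell\gamma$ whenever
$|I|=|J|=\ell$. So (D3) gives
\[
w_\ell(z)-\varDelta_\ell(B)=\min_{|I|=|J|=\ell}
\left\{\xi(\bar I)+\eta(\bar J)+\bigl(-\deg\Det C[I,J]\bigr)\right\}.
\]
By (D2), the three terms are nonnegative, and they all vanish exactly under the
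stated condition.

(2). Take $I,J$ from (1). Since $T[I,J]$ is nonsingular, $\ell\le\rho(z)$. If
$\ell<\rho(z)$, then the Schur complement of $T[I,J]$ in $T$ has a nonzero entry
$(i,j)$. Hence $T[I\cup\{i\},J\cup\{j\}]$ is nonsingular, and $z$ is exact at
$\ell+1$ by (1). Repeat.
\end{proof}

\begin{Lem}\label{lem:update}
For every cover $z=(P,Q,\xi,\eta,\gamma)$, there is a cover $z'$ with
$\gamma'=\gamma-1$ and $w_{\rho(z)}(z')=w_{\rho(z)}(z)$.
\end{Lem}
\begin{proof}
Apply Theorem~\ref{thm:FR} to $T$ to obtain $S,R,X,Y$. The entries of
$(SC_kR)[X,Y]$ have negative degree, so
$t\,(t^{-\one_{\bar X}})SC_kR(t^{-\one_{\bar Y}})$ is proper. Take Smith normal
forms
\[
(t^{-\one_{\bar X}})S(t^{-\xi})=G(t^{-\xi'})G',\qquad
(t^{-\eta})R(t^{-\one_{\bar Y}})=H'(t^{-\eta'})H.
\]
Removing the biproper outer factors $G,H$ preserves properness, so
$z':=(G'P,QH',\xi',\eta',\gamma-1)$ is a cover. It satisfies
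$|\xi'|+|\eta'|=|\xi|+|\eta|+|\bar X|+|\bar Y|=|\xi|+|\eta|+\rho(z)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:rational}}\label{subsub:proof}
Let $d\ge0$ be an integer that bounds the degrees of the entries of all $B_k$.
Start from the cover $z_d:=(I_n,I_n,0,0,d)$, where $I_n$ is the identity matrix.
Lemma~\ref{lem:update} yields covers $z_d,z_{d-1},z_{d-2},\ldots$, indexed by
their last components. Put $\rho_\gamma:=\rho(z_\gamma)$ and $\rho_{d+1}:=0$.

The cover $z_d$ is exact at $\rho_{d+1}$. If $z_\gamma$ is exact at
$\rho_{\gamma+1}$, then it is exact at $\rho_\gamma$ by
Lemma~\ref{lem:slack}~(2), and hence so is $z_{\gamma-1}$ by
Lemma~\ref{lem:update}. Thus, for every $\gamma\le d$,
\begin{equation}\label{eqn:exact}
\rho_{\gamma+1}\le\rho_\gamma,\quad\mbox{and $z_\gamma$ is exact at every $\ell$
with $\rho_{\gamma+1}\le\ell\le\rho_\gamma$.}
\end{equation}
The ranks are at most $n$, so they eventually equal a constant $r$. For each
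$\ell\le r$, some $z_\gamma$ is exact at $\ell$. For $\ell>r$ and small $\gamma$,
we have $w_\ell(z_\gamma)=\varDelta_r(B)+(\ell-r)\gamma$, which tends to
$-\infty$. With Lemma~\ref{lem:slack}~(1), this proves
\begin{equation}\label{eqn:minmax}
\varDelta_\ell(B)=\inf\{w_\ell(z)\mid z\mbox{ is a cover}\}.
\end{equation}

The feasible solutions of MVMP$_{\max}$ are the covers with $\gamma=0$. Each has
$|\xi|+|\eta|\ge\varDelta_{\max}(B)$ by Lemma~\ref{lem:slack}~(1), and $z_0$ has
$|\xi|+|\eta|=\varDelta_{\rho_0}(B)\le\varDelta_{\max}(B)$. This proves the
second formula.

The first formula is~\eqref{eqn:minmax} in other variables. Given a cover,
permute the indices so that $\xi$ and $\eta$ are nondecreasing. Then
$\alpha:=-\xi-\gamma\one$ and $\beta:=-\eta$ give a feasible solution of
MVMP$_\ell$ with value at most $w_\ell(z)$. Conversely, a feasible solution has
$\deg\Det(PBQ)[I,J]\le-\alpha(I)-\beta(J)$ by (D1) and (D2). So its value is at
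least $\varDelta_\ell(B)$ by (D3).\qed

\subsection{Linear symbolic monomial matrices}\label{subsec:monomial}

\subsubsection{Duality theorem}
For $A[c]$, the matrices $P,Q$ can be taken over $\KK$. Below, $\{U_i\}$ and
$\{V_j\}$ range over complete flags of $\KK^n$, with $\dim U_i=i$ and
$\dim V_j=j$.

\begin{Thm}[{\cite[Theorem 3.8]{HIOS}}]\label{thm:monomial}
For $\ell\in[n]$, the value $\varDelta_\ell(A[c])$ is the optimal value of {\rm
MVMP$_\ell$} with $P,Q$ restricted to $GL_n(\KK)$, and also of each of
\begin{eqnarray*}
\mbox{\rm(MVMP$^{\rm A}_\ell$)}\quad{\rm Min.} && |\xi|+|\eta|+\ell\gamma\\
{\rm s.t.} && \xi_i+\eta_j+\gamma\ge c_k\quad\mbox{whenever }A_k(u_i,v_j)\ne0,\\
&& \xi,\eta\in\ZZ^n_+,\ \gamma\in\ZZ,\ \{u_i\},\{v_j\}\mbox{ bases of }\KK^n,\\[1ex]
\mbox{\rm(MVMP$^{\rm F}_\ell$)}\quad{\rm Min.} && -\sum_{i=n-\ell+1}^n(\alpha_i+\beta_i)\\
{\rm s.t.} && \alpha_i+\beta_j\le-c_k\quad\mbox{whenever }A_k(U_i,V_j)\ne\{0\},\\
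&& \alpha,\beta\in\ZZ^n_\downarrow.
\end{eqnarray*}
Moreover, $\varDelta_{\max}(A[c])$ is the optimal value of
\begin{eqnarray*}
\mbox{\rm(MVMP$^{\rm F}_{\max}$)}\quad{\rm Min.} && |\xi|+|\eta|\\
{\rm s.t.} && \xi_i+\eta_j\ge c_k\quad\mbox{whenever }A_k(U_i,V_j)\ne\{0\},\\
&& \xi,\eta\in\ZZ^n_{+\uparrow}.
\end{eqnarray*}
\end{Thm}

Call a cover of $A[c]$ {\em constant} if $P,Q\in GL_n(\KK)$. For such $P,Q$, put
\[
s_{ijk}:=\xi_i+\eta_j+\gamma-c_k,\qquad\mbox{so that}\qquad
(C_k)_{ij}=(PA_kQ)_{ij}\,t^{-s_{ijk}}.
\]
The cover condition says that $s_{ijk}\ge0$ whenever $(PA_kQ)_{ij}\ne0$. The
matrix $T_k$ keeps the entries of $PA_kQ$ with $s_{ijk}=0$ and is zero elsewhere.

The nonempty sets $\{i\mid\xi_i=a\}$ are the {\em row levels} of the cover, and
the nonempty sets $\{j\mid\eta_j=b\}$ are its {\em column levels}. A pair $(U,V)$
is {\em graded} if $U$ is spanned by vectors each supported in one row level, and
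likewise for $V$ and column levels.

\begin{Lem}\label{lem:graded}
The dominant pair $(U,V)$ for the leading matrix of a constant cover is graded.
\end{Lem}
\begin{proof}
Write $u_a$ for the part of a vector $u$ supported on $\{i\mid\xi_i=a\}$. Let
$U_{\le a}$ consist of the vectors of $U$ supported on $\{i\mid\xi_i\le a\}$. The
map $u\mapsto u_a$ on $U_{\le a}$ has kernel $U_{\le a-1}$. Hence the direct sum
$\hat U$ of the images of these maps has dimension $\dim U$. Define $v_b$,
$V_{\le b}$, and $\hat V$ in the same way from $\eta$.

Let $u\in U_{\le a}$ and $v\in V_{\le b}$. The form $T_k$ pairs only levels whose
values sum to $c_k-\gamma$. So $T_k(u_a,v_b)=0$ if $a+b\ne c_k-\gamma$, and
$T_k(u_a,v_b)=T_k(u,v)=0$ otherwise. Thus the graded pair $(\hat U,\hat V)$ is
vanishing and has the same dimensions as $(U,V)$. By~\eqref{eqn:dominant}, the
two pairs coincide.
\end{proof}

By the lemma, there is $S\in GL_n(\KK)$, block-diagonal with respect to the row
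levels, in which a set $X$ of rows forms a basis of $U$. Choose $R$ and a set $Y$
of columns similarly for $V$. These matrices commute with $(t^{-\xi})$ and
$(t^{-\eta})$, respectively. So replacing $P,Q$ by $SP,QR$ gives a constant cover
with the same values $w_h$ and with leading matrix $STR$. Its dominant pair is
$(\KK^X,\KK^Y)$. We call this replacement {\em normalization}.

For a normalized cover $z$, we have $|\bar X|+|\bar Y|=\rho(z)$. Define
\begin{eqnarray*}
\kappa^*&:=&\min\{s_{ijk}\mid i\in X,\ j\in Y,\ (PA_kQ)_{ij}\ne0\},\\
z^\kappa&:=&(P,\,Q,\,\xi+\kappa\one_{\bar X},\,\eta+\kappa\one_{\bar Y},\,\gamma-\kappa),
\end{eqnarray*}
where $\min\emptyset=\infty$. Since $T[X,Y]=O$, we have $\kappa^*\ge1$. Passing
to $z^\kappa$ lowers $s_{ijk}$ by $\kappa$ on $X\times Y$, raises it by $\kappa$
on $\bar X\times\bar Y$, and leaves it unchanged elsewhere. Therefore, for every
integer $\kappa$ with $1\le\kappa\le\kappa^*$,
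\begin{equation}\label{eqn:step}
\mbox{$z^\kappa$ is a constant cover, and $w_{\rho(z)}(z^\kappa)=w_{\rho(z)}(z)$.}
\end{equation}
The leading matrices of $z$ and $z^\kappa$ have the forms
\begin{equation}\label{eqn:blocks}
T=\begin{pmatrix}O&D\\E&\ast\end{pmatrix},\qquad
T'=\begin{pmatrix}N&D\\E&O\end{pmatrix},
\end{equation}
with rows split as $X,\bar X$ and columns as $Y,\bar Y$. If $\kappa=\kappa^*$,
then $N\ne O$.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
By~\eqref{eqn:step} with $\kappa=1$, Lemma~\ref{lem:update} holds within the
class of constant covers. So Section~\ref{subsub:proof} proves
\eqref{eqn:minmax} and both formulas of Theorem~\ref{thm:rational} with
$P,Q\in GL_n(\KK)$. Taking the rows of $P$ as $\{u_i\}$ and the columns of $Q$ as
$\{v_j\}$ turns~\eqref{eqn:minmax} into MVMP$^{\rm A}_\ell$.

For the flag versions, let $U_i$ be spanned by $u_1,\ldots,u_i$ and $V_j$ by
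$v_1,\ldots,v_j$. Every pair of complete flags arises in this way. We have
$A_k(U_i,V_j)\ne\{0\}$ exactly when $A_k(u_{i'},v_{j'})\ne0$ for some $i'\le i$
and $j'\le j$. Hence, for sorted $\alpha,\beta$ or $\xi,\eta$, the constraints on
the flags are equivalent to those on the bases.
\end{proof}

\subsubsection{Algebraic Hungarian method}
The algorithm follows the same sequence of updates, with longer steps. In the
step from $z$ to $z^\kappa$, two rows {\em collide} if exactly one of them is in
$X$ and they lie in the same level of $z^\kappa$. Collisions of columns are
defined in the same way from $Y$.

\begin{description}
\item[Algorithm: Hungarian]
\item[Input:] $A_1,\ldots,A_m$ and $c\in\ZZ^m$.
\item[Output:] $\varDelta_h(A[c])$ for all $h\in[n]$.
\item[0:] Let $z:=(I_n,I_n,0,0,\max_kc_k)$ and $\ell:=0$.
\item[1:] Compute the dominant pair for the leading matrix, and normalize $z$.
Output $w_h(z)$ for each $h$ with $\ell<h\le\rho(z)$. Let $\ell\leftarrow\rho(z)$.
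\item[2:] If $\kappa^*=\infty$, output $-\infty$ for each $h>\ell$ and stop.
\item[3:] Let $\kappa$ be $\kappa^*$, or any smaller positive integer that
produces a collision. Let $z\leftarrow z^\kappa$ and go to step 1.
\end{description}

One may always take $\kappa=\kappa^*$. We allow shorter steps in order to include
the algorithm Hungarian Deg-Det of~\cite{HIOS}. Its variables are
$\alpha=(d-\gamma)\one-\xi$ and $\beta=-d\one-\eta$ with $d=\max_kc_k$. It keeps
them sorted by cutting each step short at the first collision.

\begin{Thm}[{cf.~\cite[Theorem 3.15]{HIOS}}]\label{thm:algorithm}
{\bf Hungarian} outputs the correct values and stops within $(r^*+1)^3$
iterations, where $r^*:=\ncrank A\le n$.
\end{Thm}

An iteration makes one call to the subroutine, $O(mn^3)$ further operations in
$\KK$, and $O(mn^2)$ additions and comparisons of integers. The largest absolute
value among $\xi_i,\eta_j,\gamma,c_k$ grows by a factor of at most $5$ in each
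iteration. So the algorithm is strongly polynomial when, as in~\cite{HIOS},
operations in $\KK$ have unit cost.

\subsubsection{Proof of Theorem~\ref{thm:algorithm}}\label{subsub:count}
By Lemma~\ref{lem:slack}~(2) and~\eqref{eqn:step}, the cover is exact at $\ell$
whenever step 1 begins. Hence $\ell$ never decreases, and the outputs of step 1
are correct. If $\kappa^*=\infty$, then every $z^\kappa$ is a cover, and
$w_h(z^\kappa)=w_h(z)-(h-\ell)\kappa\to-\infty$ for $h>\ell$. So the outputs of
step 2 are correct. Also $\ell\le r^*$ throughout. Indeed, $A[c]$ has a
nonsingular $\ell\times\ell$ submatrix, while the zero block in
Theorem~\ref{thm:FR} for $A$ bounds the rank of $A[c]$ by $r^*$.

It remains to count iterations. We are free to renumber the indices within a
level during normalization, because this keeps $\xi,\eta$ and only renames
indices in the rest of the run.

\begin{Lem}\label{lem:nested}
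Suppose that two consecutive iterations have the same $\rho(z)$, and let $X,Y$
and $X',Y'$ be their index sets. After such a renumbering, $X'\subseteq X$ and
$Y'\supseteq Y$. If $X'=X$, then the step between them produces a collision.
\end{Lem}
\begin{proof}
Let $T,T'$ be as in~\eqref{eqn:blocks}, let $(U',V')$ be the dominant pair for
$T'$, and let $\pi_X,\pi_Y$ be the coordinate projections.
From~\eqref{eqn:blocks}, the two pairs
\[
\bigl(\KK^X\oplus(U'\cap\KK^{\bar X}),\ \pi_YV'\bigr),\qquad
\bigl(\pi_XU',\ \KK^Y\oplus(V'\cap\KK^{\bar Y})\bigr)
\]
are vanishing for $T$; the first is checked on the block $E$, and the second on
$D$. Their four dimensions sum to $|X|+|Y|+\dim U'+\dim V'=2(2n-\rho(z))$, so
both pairs are maximum. Since $(\KK^X,\KK^Y)$ is dominant for $T$,
applying~\eqref{eqn:dominant} to the first pair gives
\[
U'\cap\KK^{\bar X}=\{0\},\qquad \pi_YV'=\KK^Y.
\]
Thus $\pi_X$ is injective on $U'$, and $\pi_Y$ is surjective on $V'$. The pair
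$(U',V')$ is graded by Lemma~\ref{lem:graded}. So for each row level $L$ and each
column level $M$ of $z^\kappa$,
\[
|X'\cap L|=\dim(U'\cap\KK^L)\le|X\cap L|,\qquad
|Y'\cap M|=\dim(V'\cap\KK^M)\ge|Y\cap M|.
\]
This gives the inclusions.

If $X'=X$, then $Y'=Y$, since $|X'|+|Y'|=|X|+|Y|$. Suppose that there is no
collision. Then $X$ and $Y$ are unions of levels of $z^\kappa$, which forces
$(U',V')=(\KK^X,\KK^Y)$, and hence $N=O$. But without a collision step 3 takes
$\kappa=\kappa^*$, and then $N\ne O$, a contradiction.
\end{proof}

Consider the iterations in which $\rho(z)$ has a given value $\ell$. They are
consecutive. By the lemma, each step between two of them either enlarges $\bar X$
or produces a collision. The former happens at most $\ell$ times, since
$|\bar X|\le\ell$.

The sets $\bar X$ of these iterations form a chain, and a step adds
$\kappa\one_{\bar X}$ to $\xi$. So each difference $\xi_i-\xi_{i'}$ is monotone.
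A collision of $i$ and $i'$ changes this difference from nonzero to zero, so it
happens at most once. Just after it, $\xi_i=\xi_{i'}\ge\kappa>0$. The support of
$\xi$ only grows, and it has at most $\ell$ elements by
Lemma~\ref{lem:slack}~(1). Hence at most $\binom{\ell}{2}$ pairs of rows collide.
The same argument applies to columns, since the sets $\bar Y$ also form a chain.

Therefore at most $1+\ell+2\binom{\ell}{2}=\ell^2+1$ iterations have
$\rho(z)=\ell$. The total is at most
$\sum_{\ell=0}^{r^*}(\ell^2+1)\le(r^*+1)^3$.\qed

\end{document}
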